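\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{times,microtype}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mincsp}[1]{\textnormal{\textsc{MinCSP}}\ensuremath{(#1)}}
\newcommand{\FPT}{\textnormal{\textsf{FPT}}}
\newcommand{\Wone}{\textnormal{\textsf{W}[1]}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\rp}{\mathrel{\mathsf{p}}}
\newcommand{\rmt}{\mathrel{\mathsf{m}}}
\newcommand{\ro}{\mathrel{\mathsf{o}}}
\newcommand{\rd}{\mathrel{\mathsf{d}}}
\newcommand{\rs}{\mathrel{\mathsf{s}}}
\newcommand{\rf}{\mathrel{\mathsf{f}}}
\newcommand{\rr}{\mathrel{\mathsf{r}}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\m}{\mathsf{m}}
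\newcommand{\ov}{\mathsf{o}}
\newcommand{\du}{\mathsf{d}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\e}{{\equiv}}
\newcommand{\rel}{\mathsf{r}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\price}{price}

\newcommand{\problem}[4]{%
\begin{center}\fbox{\begin{minipage}{0.95\linewidth}
\textsc{#1}\\[4pt]
\begin{tabular}{lp{0.78\linewidth}}
\textsc{Instance}: & #2\\
\textsc{Parameter}: & #3\\
\textsc{Question}: & #4
\end{tabular}\end{minipage}}\end{center}}

\title{An Elementary Proof of the Parameterized Dichotomy\\ for Interval Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \mincsp{\Gamma} asks for an assignment that violates at most $k$ of a given collection of constraints over a language $\Gamma$. Dabrowski, Jonsson, Ordyniak, Osipov, Pilipczuk and Sharma determined, for every set $\Gamma$ of basic relations of Allen's interval algebra, whether this problem is in \FPT{} or \Wone-hard with parameter $k$. Their proof rests on a case analysis of unsatisfiable cycles, on flow augmentation, on the algorithm for \textsc{Subset Directed Feedback Arc Set}, and on five intermediate hard problems. We give a short proof of the full dichotomy in which one algorithm covers all tractable languages and one reduction covers all the others. It relies on only two textbook results: the enumeration of important cuts and the hardness of \textsc{Multicolored Clique}. The algorithm is deterministic and runs in time $2^{O(k^3\log k)}n^{O(1)}$.
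\end{abstract}

\section{Introduction}

\textbf{Background.}
Allen's interval algebra~\cite{Allen} describes the relative position of two intervals by one of thirteen basic relations. When a collection of such descriptions is inconsistent, one would like to repair it by discarding only a few of them. This is a \textsc{MinCSP} problem, and its natural parameter is the number $k$ of discarded constraints. Dabrowski et al.~\cite{DJOOPS} proved that, up to converses, exactly seven maximal sets of basic relations make the problem fixed-parameter tractable, and that every set not contained in one of them makes it \Wone-hard.

Their proof begins by characterising, for several pairs of relations, the cycles of constraints that cannot be satisfied. One tractable language is then reduced to \textsc{Subset Directed Feedback Arc Set}, which Chitnis et al.~\cite{CCHM} solved by shadow removal (see~\cite{Chu} for a recent refinement of that technique). The other six are reduced to a bundled cut problem, which is solved by directed flow augmentation~\cite{FA1,FA3}. The lower bounds pass through two paired and three simultaneous cut problems, followed by five reductions to interval languages. Osipov, Pilipczuk and Wahlstr\"om~\cite{OPW} later classified \textsc{MinCSP} over the point algebra, again with the help of flow augmentation. We know of no other proof of the interval dichotomy.

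\smallskip\noindent
\textbf{Our contributions.}
We prove the dichotomy (Theorem~\ref{thm:main}) without the cycle characterisations, flow augmentation or shadow removal. No result of~\cite{DJOOPS} is assumed. For the six languages that were solved by flow augmentation, the parameter dependence also improves from $2^{O(k^8\log k)}$ to $2^{O(k^3\log k)}$.

\smallskip\noindent
\textbf{Intractability results.}
All hard languages are hard for the same reason. Each can define the order of the left endpoints and, separately, the order of the right endpoints, and each has a relation that constrains both orders at the price of one deletion. This expresses the task of making two digraphs acyclic by deleting a common set of vertices. We prove that task hard with the selection gadget from the paired cut reduction in~\cite{DJOOPS}; the hardness of paired cuts goes back to Marx and Razgon~\cite{MR}. Several of the definitions in Table~\ref{tb:define} also adapt gadgets of~\cite{DJOOPS}. What is new here is that one argument serves every case.

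\smallskip\noindent
\textbf{Tractability results.}
All tractable languages reduce to a lexicographic ordering problem on $\Q^2$, which is a reformulation of the feedback problem with short and long arcs from~\cite{DJOOPS}. Iterative compression~\cite{RSV} lets us replace each value by its position among $O(k)$ landmarks, as in~\cite{KMPSW,DJOOPS,OPW}. At this point the earlier algorithms call on flow augmentation. We instead remove the variables one position at a time, starting from the top, in the manner of the algorithm of Chen et al.~\cite{CLLOR} for \textsc{Directed Feedback Vertex Set}. Two new observations bound the number of candidates for the top layer.

If the top layer lies above all remaining landmarks, it can be read off an important cut in two copies of the graph, one of them weighted by $k+1$. Layered copies were used for a related purpose in~\cite{KMPSW}; the weighting is what makes important cuts sufficient.

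If the top layer sits at a landmark, it has an ordering problem of its own inside. We then compute \emph{one} maximal candidate. Any other candidate is either contained in it, or splits along its boundary into two parts that each need a smaller budget. The resulting statement extends the bound on important cuts. Other extensions are due to Jansen, de Kroon and W\l{}odarczyk~\cite{JKW}, for finitely many forbidden induced subgraphs, and to Bla\v{z}ej et al.~\cite{BJORS}, for logical constraints. Guessing the behaviour of a solution on a small boundary is familiar from recursive understanding~\cite{CCHPP}.

\smallskip\noindent
\textbf{Roadmap.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:class} derives the dichotomy from two lemmas, which are proved in Sections~\ref{sec:fpt} and~\ref{sec:hard}. Section~\ref{sec:disc} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelims}

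Graphs may have loops and parallel edges or arcs. In a mixed graph, \emph{edges} are undirected and \emph{arcs} are directed. We write $\delta(U)$ for the set of edges with exactly one end in $U$; it never includes arcs. Components of a mixed graph use both edges and arcs and ignore directions.

\subsection{Parameterized Complexity}

We follow the terminology of~\cite{book}, and $O^*(\cdot)$ hides polynomial factors. We use two known results. The first is that \textsc{Multicolored Clique} is \Wone-hard~\cite[Chapter~13]{book}. The second concerns a digraph with distinct vertices $\sigma$ and $\tau$. A \emph{cut} is a vertex set that contains $\sigma$ but not $\tau$, and its \emph{size} is the number of arcs leaving it.

\begin{theorem}[Important cuts~\cite{Marx,CLL}; see {\cite[Chapter~8]{book}}]\label{thm:imp}
Given $q$, one can list in $O^*(4^q)$ time at most $4^q$ cuts of size at most $q$ with the following property. If $R$ is a cut of size at most $q$ and all its vertices are reachable from $\sigma$ within $R$, then some listed cut contains $R$ and has size at most that of $R$.
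\end{theorem}

When we apply this theorem, a \emph{heavy arc} means $q+1$ parallel arcs. No heavy arc leaves a listed cut.

\subsection{Constraint Satisfaction}

Let $\Gamma$ be a set of binary relations over a common domain.

\problem{MinCSP$(\Gamma)$}
{Variables, a list of constraints $x\rr y$ with $\rel\in\Gamma$, and an integer $k$.}
{$k$.}
{Does some assignment violate at most $k$ of the constraints?}

Our algorithm allows repeated constraints, and our hardness proof does not need them.

\subsection{Interval Relations}

An interval is a pair $x=[x^-,x^+]$ of rationals with $x^-<x^+$. Besides equality $\e$, the basic relations are the following six and their converses:
\begin{align*}
x\rp y&\iff x^+<y^-, & x\rs y&\iff x^-=y^-\text{ and }x^+<y^+,\\
x\rmt y&\iff x^+=y^-, & x\rf y&\iff x^->y^-\text{ and }x^+=y^+,\\
x\ro y&\iff x^-<y^-<x^+<y^+, & x\rd y&\iff x^->y^-\text{ and }x^+<y^+.
\end{align*}
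A converse is obtained by swapping the two variables, so it suffices to consider subsets of $\A=\{\p,\m,\ov,\du,\s,\f,\e\}$. The \emph{reflection} $[a,b]\mapsto[-b,-a]$ exchanges $\s$ and $\f$, and maps every other relation to itself or to its converse.

\section{Classification Result}\label{sec:class}

The work is done by the following two lemmas.

\begin{lemma}\label{lem:easy}
Let $\Gamma=\{\m,\p\}$, or let $\Gamma=\{\rel_1,\rel_2,\e\}$ with $\rel_1\in\{\s,\f\}$ and $\rel_2\in\{\p,\ov,\du\}$. Then \mincsp{\Gamma} can be solved in $O^*(2^{O(k^3\log k)})$ time.
\end{lemma}

\begin{lemma}\label{lem:hard}
Suppose that $\Gamma\subseteq\A$ includes one of the sets $\{\m\}$, $\{\p,\du\}$, $\{\p,\ov\}$, $\{\du,\ov\}$, $\{\s,\f\}$, and that $\Gamma\not\subseteq\{\m,\p\}$. Then \mincsp{\Gamma} is \Wone-hard.
\end{lemma}

\begin{theorem}[Dabrowski et al.~\cite{DJOOPS}]\label{thm:main}
Let $\Gamma\subseteq\A$. If $\Gamma\subseteq\{\m,\p\}$, or $\Gamma\subseteq\{\rel_1,\rel_2,\e\}$ for some $\rel_1\in\{\s,\f\}$ and $\rel_2\in\{\p,\ov,\du\}$, then \mincsp{\Gamma} is in \FPT. In all other cases it is \Wone-hard.
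\end{theorem}

\begin{proof}
Lemma~\ref{lem:easy} gives the first claim. In any other case $\Gamma\not\subseteq\{\m,\p\}$, and $\Gamma$ contains $\m$, or two of $\p,\ov,\du$, or both $\s$ and $\f$. So Lemma~\ref{lem:hard} applies.
\end{proof}

\section{FPT Algorithms}\label{sec:fpt}

This section proves Lemma~\ref{lem:easy}.

\subsection{Reduction to a Lexicographic Order}

Let $\Lex$ be the language on $\Q^2$ that consists of equality and the two relations
\[
(a,b)<_1(a',b')\iff a<a',\qquad\qquad (a,b)<_2(a',b')\iff a=a'\text{ and }b<b'.
\]

\begin{lemma}\label{lem:lex}
For each $\Gamma$ in Lemma~\ref{lem:easy}, \mincsp{\Gamma} reduces in polynomial time to \mincsp{\Lex} with the same $k$.
\end{lemma}

\begin{proof}
For $\{\m,\p\}$, use two variables $x^-,x^+$ for each $x$, with $k+1$ copies of $x^-<_1x^+$. Replace $x\rmt y$ by $x^+=y^-$ and $x\rp y$ by $x^+<_1y^-$. A solution of the new instance gives endpoints by taking first coordinates. Conversely, an endpoint $a$ gives the value $(a,0)$.

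For the other languages, reflection lets us assume $\Gamma=\{\s,\rel,\e\}$, where $\rel$ is $\p$, $\ov$ or the converse of $\du$. Replace $\e,\rel,\s$ by $=,<_1,<_2$, respectively. If two intervals satisfy an old constraint, then their pairs of endpoints satisfy the new one. Conversely, take an assignment in $\Q^2$ to the $n$ variables. By rescaling each coordinate monotonically, assume that all values $(a,b)$ have $a\in\{1,\dots,n\}$ and $0<b<1$. In the three cases for $\rel$, map $(a,b)$ to
\[
[a,\ a+b],\qquad [a,\ n+a+b],\qquad [a,\ 2n-a+b],
\]
respectively. This turns $=$ into $\e$, $<_1$ into $\rel$, and $<_2$ into $\s$.
\end{proof}

\subsection{Compression to a Labelling Problem}

Put $\mu=4(k+1)$. We record the position of a number among $\mu$ landmarks by an integer in $\{0,\dots,2\mu\}$. Odd integers stand for the landmarks and even integers for the gaps around them. The second coordinate of a point is recorded only if the first is a landmark.

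\begin{definition}
Let $L_0=\{0\}$, and for $d=1,2$ let
\[
L_d=\{0,2,\dots,2\mu\}\ \cup\ \bigl(\{1,3,\dots,2\mu-1\}\times L_{d-1}\bigr).
\]
An even label $a$ and a label $(a,b)$ both have \emph{height} $a$. We identify $L_1$ with $\{0,\dots,2\mu\}$ via heights.

An \emph{instance of depth $d$} is a mixed graph in which some vertices, the \emph{pins}, have prescribed labels in $L_d$. There are no arcs if $d=0$, only \emph{long} arcs if $d=1$, and both long and \emph{short} arcs if $d=2$. A \emph{labelling} gives each vertex a label in $L_d$, agrees with the pins, and satisfies every arc $(u,v)$ in the following sense.
\begin{itemize}
\item A long arc is satisfied if $u$ has smaller height than $v$, or if $u$ and $v$ have the same even label.
\item A short arc is satisfied if $u$ and $v$ have the same even label, or if they have labels $(a,b)$ and $(a,b')$ such that $b,b'$ would satisfy a long arc.
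\end{itemize}
An edge is \emph{broken} if its ends receive different values. The \emph{cost} of a labelling is the number of broken edges, and $\opt(I)$ is the least cost of a labelling of the instance $I$, or $\infty$ if there is none.
\end{definition}

Note that the label $0$ on both ends satisfies any arc, and that deleting vertices never increases $\opt$.

\begin{theorem}\label{thm:label}
For an instance $I$ of depth at most $2$, one can find an optimal labelling or conclude that $\opt(I)>k$ in $O^*(2^{O(k^3\log k)})$ time.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:easy} from Theorem~\ref{thm:label}]
By Lemma~\ref{lem:lex} it suffices to solve \mincsp{\Lex}. Represent each equality constraint by an edge. Represent each constraint $u<_iv$ by a new vertex $w$, an edge $uw$, and an arc $(w,v)$ that demands $w<_iv$; the arc is long if $i=1$ and short if $i=2$. The task is now to assign points of $\Q^2$ so that all arcs hold and at most $k$ edges are broken. Call such an assignment a \emph{solution}. Without the edges a solution is easy to find, since each arc has a private tail.

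We insert the edges one at a time and maintain a solution, rejecting if at some stage there is none. After an insertion we have an assignment $\alpha=(\alpha_1,\alpha_2)$ that satisfies all arcs and breaks at most $k+1$ edges. Rescale it to take values in $(0,1)^2$, and let $T$ be the set of ends of the edges it breaks. Try all $2^{O(k\log k)}$ ways to pin the vertices of $T$ to labels $(a,b)$ with $a$ and $b$ odd, and apply Theorem~\ref{thm:label} to each resulting instance of depth $2$.

Suppose that a solution $\beta$ exists. Choose $\mu$ landmarks that include all coordinates of the points $\beta(v)$ with $v\in T$, and let $\rho(x)\in\{0,\dots,2\mu\}$ be the position of $x$ among them. If $x<y$, then either $\rho(x)<\rho(y)$, or $\rho(x)=\rho(y)$ is even. For $\beta(v)=(x,y)$, label $v$ by $\rho(x)$ if this is even, and by $(\rho(x),\rho(y))$ otherwise. This satisfies all arcs and breaks no new edge. So one of our instances has optimum at most $k$.

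Conversely, given a labelling of cost at most $k$, define, as in~\cite{OPW},
\[
\beta(v)=\begin{cases}
(a+\alpha_1(v),\ \alpha_2(v)) & \text{if $v$ has the even label $a$,}\\
(a,\ b+\alpha_2(v)) & \text{if $v$ has the label $(a,b)$ with $b$ even,}\\
(a,\ b) & \text{if $v$ has the label $(a,b)$ with $b$ odd.}
\end{cases}
\]
Each arc holds under $\beta$, either because of a strict inequality in the labels, or because the labels tie at an even entry and the arc holds under $\alpha$. If the ends of an edge have equal labels, then they have equal values under $\beta$: either $\alpha$ agrees on them, or both are in $T$ and the third case applies. Hence $\beta$ is a solution.
\end{proof}

\subsection{Removing the Top Layer}

We prove Theorem~\ref{thm:label} by induction on the depth $d$. At depth $0$ every instance has optimum $0$, so let $d\ge1$. For an instance $I$ whose pins have height at most $t$, let $\opt_t(I)$ be the least cost of a labelling that uses only heights up to $t$. Then $\opt_0(I)=0$ and $\opt_{2\mu}(I)=\opt(I)$.

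Fix $t\ge1$. In the rest of this section, labellings of $I$ use only heights up to $t$. The \emph{top layer} of such a labelling is the set of vertices of height $t$. Call a vertex set $U$ \emph{admissible} if
\begin{itemize}
\item $U$ contains the pins of height $t$ and no other pins;
\item no short arc has exactly one end in $U$; and
\item no long arc leaves $U$ if $t$ is even, and no long arc has its tail in $U$ if $t$ is odd.
\end{itemize}
For odd $t$, let $J$ be the instance of depth $d-1$ obtained from $I$ by deleting the long arcs, making the short arcs long, replacing each pin label $(t,b)$ by $b$, and unpinning all other vertices. Define
\[
\price(U)=\begin{cases}|\delta(U)|&\text{if $t$ is even,}\\ |\delta(U)|+\opt(J[U])&\text{if $t$ is odd.}\end{cases}
\]
Every top layer is admissible. Conversely, the only arcs between an admissible set and its complement are long arcs that enter the set, and these are automatically satisfied when the set is the top layer. Therefore
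\begin{equation}\label{eq:rec}
\opt_t(I)=\min_{U\text{ admissible}}\bigl(\price(U)+\opt_{t-1}(I-U)\bigr).
\end{equation}
The second term can only decrease when $U$ grows. It is thus enough to find a superset of an optimal top layer that has no greater price. We first put labellings into a normal form.

Let $g$ be the largest even integer below $t$. Given a labelling, call a vertex \emph{supported} if it can be reached from a pin of height greater than $g$ by a walk along unbroken edges, short arcs in either direction, and long arcs in the forward direction. Heights never decrease along such a walk. The labelling is \emph{grounded} if every vertex of height greater than $g$ is supported.

\begin{lemma}\label{lem:ground}
If $\opt_t(I)$ is finite, then it is attained by a grounded labelling.
\end{lemma}

\begin{proof}
In an optimal labelling, let $W$ be the set of unsupported vertices of height greater than $g$. It contains no pins. Relabel $W$ with $g$. An unbroken edge or a short arc has both ends in $W$ or neither, so it remains unbroken or satisfied. A long arc leaving $W$ has its head at height greater than $g$. A long arc entering $W$ has its tail at height at most $g$, since otherwise both its ends would be supported. As $g$ is even, these arcs and the long arcs inside $W$ are satisfied. Supported vertices stay supported.
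\end{proof}

\begin{lemma}\label{lem:cand}
One can compute a family of $2^{O(k^2\log k)}$ admissible sets such that, if $U$ is the top layer of a grounded labelling of cost at most $k$, then some member $U'$ has $U'\supseteq U$ and $\price(U')\le\price(U)$. This takes $O^*(2^{O(k^2\log k)})$ steps and calls to the algorithm for depth $d-1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:label} from Lemma~\ref{lem:cand}]
Evaluate~\eqref{eq:rec} recursively from $t=2\mu$ downwards. Let $U$ range only over the family of Lemma~\ref{lem:cand}, and discard any value above $k$. Every value obtained comes with a labelling of that cost. If $\opt_t(I)\le k$, then Lemmas~\ref{lem:ground} and~\ref{lem:cand} show that a member of the family attains the minimum. The recursion has $2\mu=O(k)$ levels, so it makes $O^*(2^{O(k^3\log k)})$ steps and calls to the algorithm for depth $d-1$. The claimed bound follows since $d\le2$.
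\end{proof}

\subsection{Even Heights}

\begin{proof}[Proof of Lemma~\ref{lem:cand} for even $t$]
Let $q=k(k+1)+k$. Build a digraph with vertices $\sigma,\tau$, two copies $v^1,v^2$ of every vertex $v$ of $I$, and the following arcs.
\begin{itemize}
\item For an edge $uv$: one arc in each direction between $u^1$ and $v^1$, and $k+1$ arcs in each direction between $u^2$ and $v^2$.
\item For a short arc $(u,v)$: heavy arcs in both directions between $u^i$ and $v^i$, for $i=1,2$.
\item For a long arc $(u,v)$: heavy arcs $(u^1,v^2)$ and $(u^2,v^2)$.
\item For a pin $v$: a heavy arc $(\sigma,v^1)$ if its height is $t-1$, a heavy arc $(\sigma,v^2)$ if its height is $t$, and a heavy arc $(v^2,\tau)$ if its height is less than $t$.
\end{itemize}
For each cut listed by Theorem~\ref{thm:imp}, output the set of all $v$ such that $v^2$ is in the cut. These at most $4^q$ sets are admissible, because no heavy arc leaves a listed cut.

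Consider a grounded labelling of cost at most $k$. Let $U$ be its top layer and $B$ its set of vertices of height $t-1$. Since $t-1$ is odd, every long arc with its tail in $B\cup U$ has its head in $U$. So no heavy arc leaves the cut
\[
R=\{\sigma\}\cup\{v^1:v\in B\}\cup\{v^2:v\in U\},
\]
and $R$ has size $|\delta(B)|+(k+1)|\delta(U)|\le q$. Here $g=t-2$, so every vertex of $B\cup U$ is supported. The supporting walks show that all of $R$ is reachable from $\sigma$ within $R$. Hence some listed cut contains $R$ and has no greater size. The set $U'\supseteq U$ output for that cut satisfies
\[
(k+1)|\delta(U')|\le|\delta(B)|+(k+1)|\delta(U)|\le k+(k+1)|\delta(U)|.
\]
By integrality, $|\delta(U')|\le|\delta(U)|$.
\end{proof}

\subsection{Odd Heights}

In this subsection, $J$ is any instance of depth $d-1$, $V$ is its vertex set, $Z\subseteq V$, and $0\le j\le k$. A set $M\subseteq V$ is \emph{$j$-good} if it contains all pins, avoids $Z$, contains both ends or neither end of each arc, and has
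\[
\price(M)=|\delta(M)|+\opt(J[M])\le j.
\]
It is \emph{rooted} if every component of $J[M]$ contains a pin. A \emph{marking} of $M$ is a labelling of $J[M]$, extended by a new symbol $*$ on $V\setminus M$. Thus $\price(M)$ is the least number of edges broken by a marking of $M$.

\begin{lemma}\label{lem:one}
With $O^*(4^j)$ steps and calls to the algorithm for depth $d-1$, one can find an inclusion-wise maximal rooted $j$-good set, or conclude that there is no rooted $j$-good set.
\end{lemma}

\begin{proof}
Let $W$ be a set that contains all pins. We first show how to find a $j$-good superset of $W$ if one exists. Suppose that $M$ is one, and let $D$ be the union of the components of $J-M$ that meet $Z$. Labelling the other components of $J-M$ with $0$ breaks only edges of $\delta(M)$, so $V\setminus D$ is also $j$-good.

Turn each edge of $J$ into two opposite arcs and each arc into two opposite heavy arcs. Add heavy arcs from $\sigma$ to $Z$ and from $W$ to $\tau$, and apply Theorem~\ref{thm:imp} with $q=j$. The cut $\{\sigma\}\cup D$ has size $|\delta(D)|\le j$ and is reachable from $\sigma$ within itself. So some listed cut $\{\sigma\}\cup D'$ has $D'\supseteq D$ and $|\delta(D')|\le|\delta(D)|$. Neither term of the price increases from $V\setminus D$ to $V\setminus D'$, so $V\setminus D'$ is a $j$-good superset of $W$. It therefore suffices to test the complements of the listed cuts.

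Discarding the components without pins from a $j$-good set leaves a rooted $j$-good set. Apply the procedure to the set of pins to obtain a first rooted $j$-good set $M$. Then apply it to $M\cup\{v\}$ for each $v\notin M$ joined to $M$ by an edge. A success yields a strictly larger rooted $j$-good set, and we repeat. If all attempts fail, then $M$ is maximal, since any larger rooted $j$-good set contains such a vertex $v$.
\end{proof}

\begin{lemma}\label{lem:all}
With $O^*(2^{O(k^2\log k)})$ steps and calls to the algorithm for depth $d-1$, one can compute a family of $2^{O(k^2\log k)}$ $j$-good sets such that every rooted $j$-good set is contained in a member of the family.
\end{lemma}

\begin{proof}
We use induction on $j$. If there is no rooted $j$-good set, output nothing. Otherwise let $M$ be a maximal one, and let $T$ be the set of at most $2j$ ends of edges in $\delta(M)$. A \emph{guess} consists of
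\begin{itemize}
\item a map $\gamma\colon T\to L_{d-1}\cup\{*\}$ that agrees with the pins and sends $T\cap Z$ to $*$, and
\item integers $0\le j_1,j_2<j$ with $j_0+j_1+j_2\le j$, where $j_0$ is the number of edges of $\delta(M)$ broken by $\gamma$.
\end{itemize}
For each guess, add $\gamma^{-1}(*)$ to $Z$ and pin the rest of $T$ according to $\gamma$. Recurse on the subinstances induced by $M$ and by $V\setminus M$, with budgets $j_1$ and $j_2$. Output all unions of a set from the first call and a set from the second. Finally, output $M$ itself.

Each union is $j$-good. Indeed, optimal markings of its two parts agree with $\gamma$, and no arc joins $M$ to $V\setminus M$. So they combine into a marking that breaks at most $j_0+j_1+j_2$ edges.

Now let $B$ be a rooted $j$-good set, and let $\varphi$ be a marking of $B$ that breaks at most $j$ edges. Let $j_1$ and $j_2$ count the broken edges with both ends in $M$ and with both ends outside $M$, respectively. There are three cases.

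\smallskip\noindent
\emph{Case 1: $j_1,j_2<j$.} Take the guess $(\varphi|_T,j_1,j_2)$. The sets $B\cap M$ and $B\setminus M$ are $j_1$-good and $j_2$-good in the two subinstances. They are also rooted, because a path to a pin in $J[B]$ meets a newly pinned vertex of $T$ before it changes sides. By induction, some output union contains $B$.

\smallskip\noindent
\emph{Case 2: $j_1=j$.} Then $\varphi$ breaks no edge with an end outside $M$. Use an optimal labelling of $J[M]$ on $M$, and use $\varphi$ on $V\setminus M$. This is a marking of $M\cup B$ that breaks at most $\opt(J[M])+|\delta(M)|\le j$ edges. So $M\cup B$ is rooted and $j$-good, and maximality gives $B\subseteq M$.

\smallskip\noindent
\emph{Case 3: $j_2=j$.} Then $\varphi$ breaks no edge with an end in $M$. Each vertex of $M$ is joined to a pin by a path in $J[M]$. The pin lies in $B$, and neither an arc nor an unbroken edge leads out of $B$. So $M\subseteq B$, and maximality gives $B=M$.

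\smallskip
It remains to count. Let $a=2^{O(k\log k)}$ exceed the number of guesses in any call. For $j=0$ there are no guesses and at most one set is output. For $j\ge1$, induction using $j_1,j_2<j$ and $j_1+j_2\le j$ bounds the output by $a^{2j-1}$ sets. The recursion has depth at most $k$, and each call makes at most $2a$ further calls.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cand} for odd $t$]
Take the instance $J$ used to define the price. Let $Z$ consist of the pins of $I$ of height less than $t$ and the tails of the long arcs of $I$. The $j$-good sets are then exactly the admissible sets of price at most $j$. Output the families of Lemma~\ref{lem:all} for $j=0,\dots,k$.

Let $U$ be the top layer of a grounded labelling of cost at most $k$, and put $j=\price(U)\le k$. Here $g=t-1$, so the supporting walks stay in $U$ and use no long arc of $I$. Thus $U$ is rooted and $j$-good, and it is contained in an output set of price at most $j$.
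\end{proof}

\section{W[1]-hard Problems}\label{sec:hard}

This section proves Lemma~\ref{lem:hard}.

\subsection{A Simultaneous Problem}

We use the vertex version of the simultaneous feedback problem of~\cite{DJOOPS}.

\problem{Simultaneous Directed Feedback Vertex Set (Sim-DFVS)}
{Digraphs $D_1$ and $D_2$ on a common vertex set $E$, and an integer $K$.}
{$K$.}
{Is there $F\subseteq E$ with $|F|\le K$ such that $D_1-F$ and $D_2-F$ are both acyclic?}

\begin{lemma}\label{lem:sim}
\textnormal{\textsc{Sim-DFVS}} is \Wone-hard.
\end{lemma}

\begin{proof}
Take an instance of \textsc{Multicolored Clique} with colour classes $V_1,\dots,V_k$, and make two copies $A_i,B_i$ of each $V_i$. Join a vertex of $A_i$ to a vertex of $B_j$ if they are copies of the same vertex, or if $i\ne j$ and they are copies of adjacent vertices. Multicolored cliques correspond to \emph{bicliques}, by which we mean choices of $a_i\in A_i$ and $b_j\in B_j$ such that all $k^2$ pairs $a_ib_j$ are edges. Repeatedly delete any vertex that has no neighbour in some class on the other side. If a class becomes empty, the answer is no. Otherwise let $E$ be the edge set of the remaining bipartite graph, and put $K=k^2$.

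Define $D_1$ on $E$ as follows. For each $a\in A_i$ and each $j$, arrange the edges between $a$ and $B_j$ into a directed path $P(a,j)$. Order each $A_i$ cyclically. Whenever $a'$ follows $a$, add an arc from the last vertex of $P(a,j)$ to the first vertex of $P(a',j')$, for all $j$ and $j'$. A cycle of $D_1$ belongs to one index $i$ and traverses an entire path $P(a,j)$ for every $a\in A_i$. Conversely, any choice of one such path for every $a\in A_i$ closes up to a cycle. Hence $D_1-F$ is acyclic if and only if
\[
\text{each $A_i$ has a vertex $a_i$ such that $F$ contains an edge from $a_i$ to every class $B_j$.}
\]
Define $D_2$ in the same way with the two sides exchanged, giving a corresponding condition on vertices $b_j\in B_j$.

The $k^2$ edges of a biclique meet both conditions. Conversely, suppose that $F$ meets both and $|F|\le k^2$. Then $F$ has exactly one edge between $A_i$ and $B_j$ for each pair $(i,j)$. That edge is incident with both $a_i$ and $b_j$, so these vertices form a biclique.
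\end{proof}

\subsection{Intractable Fragments}

A language $\Gamma$ \emph{defines} a condition on $x,y$ if there is a finite set of $\Gamma$-constraints on $x$, $y$ and auxiliary variables that can be satisfied exactly for those values of $x,y$ that meet the condition.

\begin{lemma}\label{lem:define}
Each of $\{\m\}$, $\{\p,\du\}$, $\{\p,\ov\}$, $\{\du,\ov\}$ and $\{\s,\f\}$ defines both $x^-<y^-$ and $x^+<y^+$.
\end{lemma}

\begin{proof}
Table~\ref{tb:define} defines $x^-<y^-$. Its third column shows that the constraints imply this inequality, and its fourth column satisfies them whenever the inequality holds. Reflection preserves each of the five languages up to converses, so each also defines $x^+<y^+$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Language & Constraints & Consequence & Witness\\
\hline
$\{\m\}$ & $u\rmt x,\ \ u\rmt v,\ \ v\rmt y$ & $x^-=u^+=v^-<v^+=y^-$ & $u=[x^--1,x^-],\ v=[x^-,y^-]$\\
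$\{\p,\du\}$ & $u\rd x,\ \ u\rp y$ & $x^-<u^-<u^+<y^-$ & $u=[x^-+\xi,\ x^-+2\xi]$\\
$\{\p,\ov\}$ & $u\ro x,\ \ u\rp y$ & $x^-<u^+<y^-$ & $u=[x^--1,\ x^-+\xi]$\\
$\{\du,\ov\}$ & $x\ro u,\ \ y\rd u$ & $x^-<u^-<y^-$ & $u=[x^-+\xi,\ N]$\\
$\{\s,\f\}$ & $x\rs u,\ \ v\rf u,\ \ y\rs v$ & $x^-=u^-<v^-=y^-$ & $u=[x^-,N],\ v=[y^-,N]$\\
\hline
\end{tabular}
\caption{Definitions of $x^-<y^-$. Here $\xi>0$ is sufficiently small and $N$ is sufficiently large.}
\label{tb:define}
\end{table}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Choose $\rel\in\Gamma\setminus\{\m,\p\}$. Give each interval the coordinates $c_1(x)=\varepsilon x^-$ and $c_2(x)=x^+$, where $\varepsilon=-1$ if $\rel\in\{\f,\du\}$ and $\varepsilon=1$ if $\rel\in\{\e,\s,\ov\}$. For each $i\in\{1,2\}$, the constraint $x\rr y$ forces either $c_i(x)=c_i(y)$ or $c_i(x)<c_i(y)$. Put $\eta_i=0$ in the first case and $\eta_i=1/2$ in the second. If $x$ and $y$ both contain $0$ in their interiors, these two comparisons are also sufficient for $x\rr y$. By Lemma~\ref{lem:define}, $\Gamma$ defines $c_i(x)<c_i(y)$ for both $i$.

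Let $(D_1,D_2,K)$ be an instance of \textsc{Sim-DFVS} on $E$, with $n=|E|$. For each $e\in E$, create variables $x_e,y_e$ and the constraint $x_e\rr y_e$. For each arc $(e,e')$ of $D_i$, add $K+1$ copies of the definition of
\begin{equation}\label{eq:arc}
c_i(y_e)<c_i(x_{e'}),
\end{equation}
each with its own auxiliary variables. The budget is $K$.

Suppose that an assignment violates at most $K$ constraints. Then one copy of each definition is fully satisfied, so all inequalities~\eqref{eq:arc} hold. Let $F$ be the set of those $e$ for which $x_e\rr y_e$ fails; then $|F|\le K$. Every arc $(e,e')$ of $D_i-F$ gives $c_i(x_e)\le c_i(y_e)<c_i(x_{e'})$, so $D_i-F$ is acyclic.

Conversely, suppose that $|F|\le K$ and that both digraphs $D_i-F$ are acyclic. Let $\pi_i\colon E\setminus F\to\{1,\dots,n\}$ be a topological numbering of $D_i-F$. For $0\le a,b\le n+1$, write $\langle a,b\rangle=[\varepsilon a-n-2,\ b+n+2]$. These intervals contain $0$ in their interiors, and their coordinates $c_1,c_2$ equal $a,b$ up to additive constants. Set
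\begin{align*}
x_e&=\langle\pi_1(e),\pi_2(e)\rangle, & y_e&=\langle\pi_1(e)+\eta_1,\ \pi_2(e)+\eta_2\rangle &&\text{for }e\notin F,\\
x_e&=\langle n+1,n+1\rangle, & y_e&=\langle0,0\rangle &&\text{for }e\in F.
\end{align*}
All inequalities~\eqref{eq:arc} hold, so the auxiliary variables can be chosen to satisfy their constraints. Moreover $x_e\rr y_e$ holds for every $e\notin F$. At most $K$ constraints are violated, and Lemma~\ref{lem:sim} completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

The tractable side of the dichotomy needs no cut technique beyond important cuts. The structural reason is that long arcs are the only constraints that can join two layers at no cost, and they only point upwards. This is why the top layer may be enlarged, and why Lemma~\ref{lem:all} can ignore everything below it.

We have treated the unweighted problem, which is the subject of Theorem~\ref{thm:main}. Replacing a layer by a larger one controls the number of broken edges but not their total weight, so the method does not replace flow augmentation for weighted variants. We have not revisited the approximation results of~\cite{DJOOPS}, nor tried to optimise the running time; for $\{\m,\p\}$, the route through~\cite{CCHM} remains faster. It would be interesting to know whether the splitting argument of Lemma~\ref{lem:all} can replace flow augmentation in other unweighted \textsc{MinCSP} classifications.

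\end{document}
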